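\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\proof}[1]{{\noindent {\it Proof.} {#1} \hfill$\Box$ \vspace{1ex}}}
\newcommand{\Ot}{\tilde O}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\In}{\mathrm{In}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Continuous Mean Distance and Diameter\\ of Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planar network in which {\em every point of every edge} is a
demand point, and ask for the average and the maximum distance between two
such points. For demand at the vertices only, both values have been
computable in subquadratic time since Cabello's work of 2017. For continuous
demand, this was known only for networks of small treewidth or with few
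faces. We settle the general case: for a planar network with $n$ edges of
arbitrary nonnegative lengths, a randomized algorithm computes both values
{\em exactly} in time $O(n^{1.994})$. The algorithm follows the watersheds of
a center that moves along an edge, and exchanges the roles of center and
demand where that is cheaper. Both ideas come from the continuous
Fermat-Weber problem.
\end{abstract}

\section{Introduction}

\begin{quotation}
``{\em The longest way round is the shortest way home.}''
\end{quotation}

\paragraph{Continuous Demand on Networks.}
The customers of a road network live along its streets, not only at its
junctions. Accordingly, we regard each edge of a connected graph $G$ as a
segment of given length, and let $d(x,y)$ be the shortest-path distance
between any two points of these segments. If $L>0$ is the total length, the
{\em continuous mean distance} and the {\em continuous diameter} are
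\[
\frac{1}{L^2}\int_{x\in G}\int_{y\in G} d(x,y)\,dy\,dx
\qquad\mbox{and}\qquad \max_{x,y\in G} d(x,y).
\]
The inner integral is the Fermat-Weber cost of a center at $x$. Neither value
is determined by the distances between vertices alone, and a farthest pair
may lie in the interiors of two edges.

\paragraph{Distances in Planar Graphs.}
If only vertices count, then the sum and the maximum of all distances in a
planar graph can be found without looking at all pairs. Cabello~\cite{Cab}
achieved time $\Ot(n^{11/6})$, and Gawrychowski, Kaplan, Mozes, Sharir, and
Weimann~\cite{GKMSW} improved this to $\Ot(n^{5/3})$; here $\Ot$ hides
powers of $\log n$. These algorithms cut the graph into pieces with $r$
vertices. As seen from one source vertex, a piece splits into $O(\sqrt r)$
Voronoi cells, and each cell is processed as a whole.

\paragraph{Continuous Distance Problems.}
The continuous diameter goes back to Chen and Garfinkel~\cite{CG}, and the
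continuous mean distance was studied by Garijo, M\'arquez, and
Silveira~\cite{GMS}. Treating each pair of edges separately takes time
$O(n^2)$ in a planar network. Cabello, Garijo, Kalb, Klute, Parada, and
Silveira~\cite{CGKKPS} obtained near-linear time for bounded treewidth, and
time $O(nF\log n)$ for planar graphs with $F$ faces. As $F$ can be linear in
$n$, their work leaves open whether either value can be computed in
subquadratic time for all planar graphs. To the best of our knowledge, the
question has remained open.

The difficulty is that an edge has two ends. The discrete method now leads to
the {\em overlay} of two Voronoi diagrams, which may have $\Theta(r)$ cells.
This is as large as the piece itself.

\paragraph{Watersheds.}
Our starting point is the treatment of the continuous Fermat-Weber problem in
polygons by Fekete, Mitchell, and Beurer~\cite{FMB}. They divide the demand
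according to the direction in which shortest paths leave the center. The
dividing curves, or {\em watersheds}, sweep monotonically over the demand as
the center moves, and the cost is cubic between combinatorial changes. They
locate these changes by reversing the point of view: a watershed of the
center meets a vertex when the center meets a watershed of that vertex.

We use the reversal to avoid large overlays. An edge $pq$ and the shortest
paths from $p$ and $q$ to a vertex $c$ form a cycle. If the cycle encloses
little, then $c$ lies in a small part of the overlay for $p$ and $q$. If it
has much on both sides, then $pq$ lies on one of the few major watersheds of
$c$. In that case we let the center move along the edges at $c$ instead.

\paragraph{Summary of Results.}
For a connected planar graph with $n$ edges of nonnegative real lengths, we
obtain the following.
\begin{description}
\item[(1)] The continuous mean distance can be computed exactly in time
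$\Ot(n^{2-1/157})$.
\item[(2)] The continuous diameter can be computed exactly within the same
time.
\end{description}
The algorithm runs on a real RAM and errs with probability $O(1/n)$. We have
not tried to optimize the exponent.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic Definitions.}
We fix an embedding of $G$ in the sphere. By subdividing edges and expanding
vertices into paths of length zero, we make $G$ simple and of maximum degree
three. Every edge is then cut into three equal parts, for a reason given
below. A {\em dart} is a directed edge, and a {\em corner} is the angle
between two consecutive edges at a vertex.

To break ties, we replace each length $\ell(e)$ by the pair
$(\ell(e),2\rho(e))$, with independent uniform
$\rho(e)\in\{1,\dots,n^7\}$. Pairs are added componentwise and compared
lexicographically. We write $\varepsilon=(0,1)$ and call a pair {\em odd} if
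its second entry is odd. Second entries serve only to select paths; all
integrals and maxima are evaluated with first entries. We write $\pi(u,v)$
for the shortest path from $u$ to $v$, and $T_u$ for the shortest path tree
of $u$.

\paragraph{A Moving Center.}
For an edge $s=pq$, put
\[ g(v)=d(p,v)-d(q,v), \]
and let the {\em merge vertex} $\mu(c)$ be the first common vertex of
$\pi(p,c)$ and $\pi(q,c)$.

\begin{lemma}
\label{le:g}
With probability $1-O(1/n)$, shortest paths are unique and the following
holds for every edge $pq$.

(a) The function $g$ is nondecreasing along shortest paths from $p$, and
nonincreasing along shortest paths from $q$.

(b) We have $g(\mu(c))=g(c)$. Before $\mu(c)$, we have $g<g(c)$ on
$\pi(p,c)$ and $g>g(c)$ on $\pi(q,c)$.

(c) If $g(a)=g(c)$, then $\mu(a)=\mu(c)$.
\end{lemma}

\proof{
We use the isolation argument of~\cite{MVV}. For any vertices $p,q,a,c$,
consider the edge multisets formed by two paths that match $\{p,q\}$ with
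$\{a,c\}$. If two of them have minimum length, they differ in the multiplicity
of some edge $e$. Multiplicities are $0$, $1$, or $2$, so once all other
lengths are fixed, this happens for at most three values of $\rho(e)$. By a
union bound, all these minima are unique with the stated probability. The
case $q=c$ gives uniqueness of shortest paths.

Part (a) is the triangle inequality. The two paths in (b) agree from $\mu(c)$
on, so $g$ is constant there. If $g$ were constant on the last edge before
$\mu(c)$ on one path, then the other path would use this edge as well, which
is impossible.

If $g(a)=g(c)$, then $\pi(p,a)+\pi(q,c)$ and $\pi(p,c)+\pi(q,a)$ both have
minimum length, so they are the same multiset. Hence $\pi(p,a)+\pi(q,a)$ and
$\pi(p,c)+\pi(q,c)$ reduce modulo 2 to the same path from $p$ to $q$. By (b),
this path has only one vertex of value $g(c)$, and (c) follows.
}

We assume these properties from now on. A {\em source} is a vertex, or a
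triple $z=(p,q,\tau)$ with $pq$ an edge and $\tau$ odd. In the second case,
\[ d(z,v)=\min\{d(p,v),\ d(q,v)+\tau\}. \]
Up to an additive constant, these are the distances from a center that moves
along $pq$ as $\tau$ varies. A vertex $v$ is {\em red} if $g(v)<\tau$, and
then $\pi(z,v)=\pi(p,v)$. Otherwise $g(v)>\tau$, the vertex is {\em blue},
and $\pi(z,v)=\pi(q,v)$. By Lemma~\ref{le:g}(a), all of $\pi(z,v)$ has the
color of $v$. The red-blue edges form the {\em watershed} at level $\tau$.

\paragraph{Pieces and Portals.}
Extend the graph, before its edges are trisected, to a triangulation of
bounded degree by adding $O(n)$ auxiliary vertices and edges. (Place a
concentric cycle in each face, and triangulate on both sides of it in zigzag
fashion.) Let $r$ be a parameter and $b=\sqrt r$. By Klein, Mozes, and
Sommer~\cite{KMS}, the triangulation can be covered in linear time by
$O(n/r)$ connected subgraphs, called {\em pieces}. Each has $O(r)$ vertices,
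$O(b)$ of which are shared with other pieces, and $O(1)$ {\em holes}, i.e.,
faces that are not faces of the triangulation. Each nonauxiliary edge, with
its three parts, is {\em owned} by one piece that contains it.

Whenever a nonauxiliary edge outside a piece $B$ has an end in $B$, we add to
$B$ the third of the edge at that end. The new leaf is a {\em portal} of $B$,
and its other edge is its {\em outer edge}. There are $O(b)$ portals, and
paths in $G$ can enter $B$ only through them. From now on, vertices and edges
are those of $G$, unless they are called auxiliary.

In each hole we draw a simple closed curve $\gamma$ close to $B$ that meets
$G$ precisely in the portals of the hole. It bounds two closed disks: a disk
$H$ in the hole, and a disk $D$ that contains $B$. Two pieces that were
vertex-disjoint remain so when portals are added; we call them {\em distant}.
Each of them lies in the interior of one disk $H$ of the other, and the two
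corresponding disks $D$ are disjoint.

We compute $T_y$ for every portal $y$ of every piece. A constant number of
traversals of $T_y$ provide the following data, in total time $\Ot(n^2/b)$:
\begin{itemize}
\item for every vertex $v$, the distance $d(v,y)$, and for every curve
$\gamma$ of the piece of $y$, the first and last portal of $\gamma$ on
$\pi(v,y)$;
\item for every vertex $c$ and every piece that contains $c$, the first
portal of that piece on $\pi(y,c)$;
\item the tree $T_y$ shortcut to the vertices of the piece of $y$, and the
order $\prec_y$ in which a clockwise tour around $T_y$, starting just after
the outer edge, passes the corners of that piece.
\end{itemize}
A dart is ranked in $\prec_y$ like the corner that precedes it clockwise at
its tail.

\section{Shortest Path Maps in a Piece}

We begin with a single pair of edges. The following facts are
known~\cite{CG,GMS}; they correspond to the piecewise cubic objective
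in~\cite{FMB}.

\begin{lemma}
\label{le:cubic}
Let $s=pq$ and $f=cc'$ be distinct edges of lengths $\ell$ and $m$. Put
$d_1=d(p,c)$, $d_2=d(p,c')$, $d_3=d(q,c)$, $d_4=d(q,c')$, and
$\Delta=d_1+d_4-d_2-d_3$. The maximum of $d$ on $s\times f$ is
\[ \tfrac12\bigl(\ell+m+\min\{d_1+d_4,\ d_2+d_3\}\bigr). \]
The integral of $d$ over $s\times f$ is one fixed cubic polynomial in
$\ell,m,d_1,\dots,d_4$ if $\Delta\ge0$, and another if $\Delta\le0$.
\end{lemma}

\proof{
The point at position $x$ on $s$ has distances
$u=\min\{x+d_1,\ell-x+d_3\}$ and $v=\min\{x+d_2,\ell-x+d_4\}$ from $c$ and
$c'$. Its distance to the points of $f$ has maximum $(u+v+m)/2$ and integral
$m(u+v)/2+(m^2-(u-v)^2)/4$. The breakpoints of $u$ and $v$ are
$(\ell+d_3-d_1)/2$ and $(\ell+d_4-d_2)/2$. They lie in $[0,\ell]$, and their
order is given by the sign of $\Delta$. Between them, $u+v$ takes its maximum
$\ell+\min\{d_1+d_4,d_2+d_3\}$. Integration over the three intervals gives
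the cubic polynomials.
}

Now fix a piece $B$ and one of its holes, with $\gamma$, $H$, and $D$ as
above. Consider a source $z$ whose vertices lie in the interior of $H$. We
use two kinds of shortest path maps. The {\em last-portal map} labels each
vertex $v$ in $D$ by the last portal of $\gamma$ on $\pi(z,v)$. The
{\em first-portal map}, which we use only if $z$ is a vertex, labels each
vertex whose path meets $\gamma$ by the first such portal. In either map, the
vertices labeled $x$ form the {\em region} of $x$. A nonempty region is a
subtree of $T_x$ that contains $x$ but not its outer edge. The {\em cell} of
$x$ is the set of vertices of $B$ in this region, tagged with $x$.

Although there are many sources, there are few cells. The argument is the
VC-dimension method of \cite{CEV,LP,LW,KZ}, which we repeat for our sources.

\begin{lemma}
\label{le:few}
Over all sources and both kinds of maps, $B$ has $O(r^{13/2})$ different
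cells.
\end{lemma}

\proof{
Fix a portal $x$. A portal $y$ lies on $\pi(z,c)$ if and only if it minimizes
$d(z,y)+d(y,c)$, and the portals on this path are ordered by $d(y,c)$. Hence
the cell of $x$ is determined by the set of those pairs $(y,\delta)$ that
satisfy
\[ d(z,y)-d(z,x)\le\delta, \]
where $\delta$ ranges over the values $d(x,c)-d(y,c)$ and
$d(x,c)-d(y,c)-\varepsilon$ for $c\in B$. There are $O(r^{3/2})$ pairs to
choose from.

Suppose that five pairs $(y_k,\delta_k)$ are shattered by these sets. Put
each vertex $v$ of $G$ into the class $k$ that minimizes
$d(v,y_k)-\delta_k$, breaking ties by index. With $v$, class $k$ contains
$\pi(v,y_k)$, so it is connected. Suppose that $z$ selects precisely the
index set $J$. Then $d(z,y_k)-\delta_k<d(z,y_l)-\delta_l$ for $k\in J$ and
$l\notin J$, and this inequality passes to every vertex of $\pi(z,y_k)$.
Thus this path stays within the classes in $J$. Taking $J=\{k\}$ shows that
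$y_k$ is in class $k$. For $J=\{k,l\}$, the two paths start at equal or
adjacent vertices, so classes $k$ and $l$ are adjacent. This yields a $K_5$
minor, a contradiction.

By the Sauer-Shelah lemma, there are $O((r^{3/2})^4)$ cells for each of the
$O(b)$ portals.
}

To compute the maps, we use the following published result. The diagram is
constructed in~\cite{GKMSW}, where cell boundaries are represented by $O(b)$
portions of precomputed bisectors. Sums over cells are obtained from prefix
sums along the bisectors, as in~\cite{Cab}.

\begin{theorem}[\cite{Cab,GKMSW}]
\label{th:vor}
Consider a plane graph with $O(r)$ vertices, positive edge lengths, a number
at each vertex, and $O(b)$ sites on $O(1)$ faces. After $\Ot(r^3)$
preprocessing, the Voronoi diagram for any additive site weights can be
computed in time $\Ot(b)$. This includes the $O(b)$ pairs of adjacent cells
and the sum of the numbers in each cell.
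\end{theorem}

We apply this to $B$, with very long auxiliary edges and with all portals $y$
as sites of weight $d(z,y)$. A symbolic perturbation breaks ties in favor of
larger weights. Then the site of a vertex $c$ is the last portal of $B$ on
$\pi(z,c)$. In both of our maps, $c$ has the same label as its site, and the
labels of the sites have been precomputed. Thus our cells are known unions of
Voronoi cells.

We give each vertex a random number in $\{1,\dots,n^4\}$, and auxiliary
vertices the number zero. A cell is {\em named} by its portal and its sum.
We will have $r^{12}\le n$, so by Lemma~\ref{le:few}, different cells of a
piece have different names with probability $1-O(1/n)$, simultaneously for
all pieces. When a name first occurs, we compute the cell explicitly in time
$O(br)$ and store it. Apart from this, {\em the names of all cells of a map,
and $O(b)$ pairs that include all adjacent ones, are found in time $\Ot(b)$.}

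The set of edges of $B$ between two adjacent cells is called a {\em border}.

\begin{lemma}
\label{le:order}
(a) Among the darts of $B$ that leave the cell of $x$, those that enter the
cell of $x'$ are consecutive in $\prec_x$.

(b) In a last-portal map, two edges of the border of $x$ and $x'$ close a
cycle with paths in the two regions. The side of this cycle that lies in $D$
contains no vertex of another region. It contains precisely those edges of
the border that lie between the two in $\prec_x$. The orders $\prec_x$ and
$\prec_{x'}$ agree on the border up to reversal.
\end{lemma}

\proof{
Take the cycle formed by two edges of the border and paths in the two
regions. Among the darts leaving the region of $x$, it separates those
between the two edges from the others and from the outer edge of $x$. Any
third region can be joined to this outer edge without meeting the cycle: use
$T_z$ in a first-portal map, and a curve through $H$ in a last-portal map.
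This proves (a). In a last-portal map, the cycle lies in the interior of $D$,
so both outer edges and all other regions are on the side that contains $H$.
Applying the same separation to $x$ and to $x'$ gives (b).
}

By (a), we can cut $\prec_x$ into intervals, called {\em slots}, such that
the darts of one slot with tail in the cell of $x$ have their heads in this
cell or in one specified other cell. A map has $O(b)$ slots.

For an edge $s=pq$ in the interior of $H$, and a fixed kind of map, the
{\em type} of a dart $cc'$ of $B$ consists of the four labels of $c$ and $c'$
in the maps of $p$ and $q$. There may be $\Theta(r)$ different types. In the
next two sections we show that it suffices to look at $\Ot(r^{5/6})$ of them.

\paragraph{Tables.}
Any function of a few cells can be stored under their names when it is first
needed, and looked up afterwards. We account for the cost of filling these
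tables in Section~\ref{sec:main}. For instance, we store the first and last
edge of the border of two cells, which gives the slots of a map in time
$\Ot(b)$.

We also use tables for the following {\em search}. Let $U$ be a cell of $p$
and $U'$ a cell of $q$. Let $X$ be a set of darts that is determined by the
names of two cells with the same portals as $U$ and $U'$. Suppose that all
tails of $X$ lie in $U$, and that all tails, or all heads, lie in $U'$. Then
each dart of $X$ has a slot of $U$, and the dart or its reverse has a slot of
$U'$. A table tells whether $X$ has a dart in two given intervals of ranks.
We halve the range of slots recursively, first for $U$ and then for $U'$, and
discard empty ranges. This lists the $k$ pairs of slots that occur in $X$ in
time $\Ot(1+k)$. Each pair of slots allows at most four types.

\section{Thin Pairs}

Fix two distant pieces $A$ and $B$, and let $\gamma$ and $H$ belong to the
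hole of $B$ that contains $A$. In this section we use first-portal maps of
$B$.

In every corner of $G$ at a vertex of $B$ we place a {\em mark}, which we
think of as a tiny pendant leaf. Marks at portals have weight $b$, and all
others have weight $1$. The total weight is $O(b^2)$. For an edge $s=pq$ of
$A$, draw a parallel copy $s'$ next to it. For a vertex $c$ of $B$, let
$C(s,c)$ be the simple cycle formed by $s'$, $\pi(p,\mu(c))$, and
$\pi(q,\mu(c))$. Its two sides are called left and right, after the sides of
$s'$.

We call $c$ {\em thin for $s$} if the marks on one side of $C(s,c)$ have
total weight at most
\[ t=b^{4/3}, \]
and {\em fat for $s$} otherwise. A pair of edges $s\in A$ and $f\in B$ is
{\em thin} if an end of $f$ is thin for $s$, and {\em fat} otherwise.

\begin{lemma}
\label{le:flag}
Whether $c$ is thin for $s=pq$ depends only on $c$ and on the first portals
$i$ and $j$ of $\pi(p,c)$ and $\pi(q,c)$. It can be tabulated for all triples
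$(i,j,c)$ in time $O(r^3)$. If $i=j$, then $c$ is thin.
\end{lemma}

\proof{
The edges of $B$ on $C(s,c)$ are those on exactly one of $\pi(i,c)$ and
$\pi(j,c)$. The cycle uses the outer edge of a portal if and only if it uses
the other edge of this portal. Since $B$ is connected when its auxiliary
edges are included, one traversal of $B$ divides the marks between the two
sides. If $i=j$, the cycle misses $B$, and one side has no marks.
}

We first find the pairs of labels that thin vertices can have. Call a portal
$y$ of $\gamma$ {\em $p$-first} if $\pi(p,y)$ contains no other portal of
$\gamma$; such a path stays in $H$.

\begin{lemma}
\label{le:labels}
Given $s$, we can list in time $O(b^{5/3})$ a set of pairs that contains the
labels $(i,j)$ of every vertex that is thin for $s$.
\end{lemma}

\proof{
Let $h=\lfloor t/b\rfloor$. We list all pairs $(i,i)$. In addition, for each
orientation of $\gamma$ and each portal $y$ on it, we combine the $h+1$
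nearest $p$-first portals at or before $y$ with the $h+1$ nearest $q$-first
portals at or after $y$. These are $O(bh^2)=O(b^{5/3})$ pairs.

Let $c$ be thin with labels $i\ne j$. Write $P=\pi(p,c)$, $Q=\pi(q,c)$,
$\mu=\mu(c)$, and $C=C(s,c)$. Let $\Lambda$ be a closed side of $C$ of weight
at most $t$. A portal on $C$ has a mark on each side, so $\Lambda$ contains
at most $h$ portals. The paths $\pi(p,i)$ and $\pi(q,j)$ are disjoint, and
together with $s'$ they form a chord $\kappa$ of $H$. Let $H'$ be the part of
$H$ on the same side of $s'$ as $\Lambda$, and let $\alpha$ be its arc of
$\gamma$, directed from $i$ to $j$. Call a portal of $\alpha$ {\em bad} if it
is not in $\Lambda$. We claim that
\begin{quote}
every bad $q$-first portal strictly precedes every bad $p$-first portal on
$\alpha$.
\end{quote}
Given the claim, let $y$ be the first bad $p$-first portal, or $y=j$ if there
is none. Then $\alpha$ has at most $h+1$ portals that are $p$-first up to
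$y$, and at most $h$ that are $q$-first from $y$ on. Hence $(i,j)$ is listed.

To prove the claim, note that the path from $q$ to a $q$-first portal cannot
meet $Q$ after $j$, since it would then contain $j$. The same holds for $p$,
$P$, and $i$.

{\bf Case 1: $\mu$ comes before $i$ on $P$.} Then $\mu$ comes after $j$ on
$Q$, and so do all vertices of $C\setminus\kappa$ and $\kappa\setminus C$.
Consider the path from $q$ to a $q$-first portal of $\alpha$ other than $j$.
It leaves $\kappa$ for the last time at a vertex of $C$ other than $\mu$.
There it enters $H'$, and therefore $\Lambda$, and it does not meet $C$ again.
So no $q$-first portal is bad. The case in which $\mu$ comes before $j$ on
$Q$ is symmetric.

{\bf Case 2: $\kappa$ is contained in $C$.} The rest of $C$ meets $H'$ in
disjoint arcs with ends on $\alpha$. The outermost arcs cut disjoint
{\em pockets} off $H'$. What remains is a disk $H_0\subseteq\Lambda$ that is
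adjacent to $\kappa$. As the disks $H_0$ and $\Lambda$ are nested, their
common boundary points have the same cyclic order on both.

A bad $p$-first portal $y$ lies in a pocket. Let $v$ be the last vertex of
$\pi(p,y)$ on the arc that bounds this pocket. It is not on $P$, so it lies
on $Q$ before $\mu$. By Lemma~\ref{le:g}, we have $g>g(c)$ on all of
$\pi(v,y)$. In the same way, a bad $q$-first portal $y'$ is reached within
its pocket from a vertex $v'$ on $P$ before $\mu$, and $g<g(c)$ on
$\pi(v',y')$. Along $C\setminus\kappa$ from $i$ to $j$, the vertex $v'$
precedes $v$. If the pockets differ, it follows that $y'$ precedes $y$. If
they coincide, the same follows because $\pi(v,y)$ and $\pi(v',y')$ are
disjoint.
}

Next we bound the number of pairs of slots. The {\em left tours} of $T_p$ and
$T_q$ start at $s'$ and turn first to the left side of $s'$. One of them is
clockwise and the other counterclockwise.

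\begin{lemma}
\label{le:dominate}
Let $m$ be a mark at $c$. If a mark $m'$ precedes $m$ in both left tours,
then $m'$ lies on the left side of $C(s,c)$.
\end{lemma}

\proof{
Let $P,Q$ be the shortest paths from $p,q$ to $m$, and let $P',Q'$ be those
to $m'$. Let $\Lambda$ be the left side and $\mu=\mu(c)$. Paths from one root
do not meet again after they part, and $P'$ and $Q'$ stay together once they
meet. By assumption, if $P'$ leaves $P$ before $\mu$, it does so into
$\Lambda$; the same holds for $Q'$ and $Q$.

Suppose that $Q'$ leaves $Q$ before $\mu$. If it never meets $P$, it ends in
$\Lambda$. Otherwise, let $y$ be its first vertex on $P$; this vertex comes
before $\mu$. If $P'$ contains $y$, then $P'$ and $Q'$ agree from $y$ on. As
$Q'$ avoids $\mu$, they leave $P$ before $\mu$, into $\Lambda$, and meet
neither $P$ nor $Q$ again. If $P'$ leaves $P$ before $y$, it enters the part
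of $\Lambda$ bounded by $s'$, $\pi(p,y)$, and $\pi(q,y)$. It stays there,
because meeting $\pi(q,y)$ would lead it back to $y\in P$. The case in which
$P'$ leaves $P$ before $\mu$ is symmetric.

It remains to assume that $P'$ and $Q'$ both contain $\mu$. If they part from
$P$ and $Q$ after $\mu$, then the two tours, which have opposite
orientations, order $m$ and $m'$ differently. So they part at $\mu$. There,
each tour sweeps first the angle of $\Lambda$ and then the other angle of the
cycle, and the two tours sweep each angle in opposite directions. The branch
to $m'$ can come first in both only if it lies in the angle of $\Lambda$. It
does not meet the cycle again.
}

\begin{theorem}
\label{th:thin}
Given an edge $s$ of $A$, we can list in time $\Ot(b^{5/3})$ a set of types
that contains the types of all edges of $B$ forming a thin pair with $s$.
\end{theorem}

\proof{
For each distinct pair $(i,j)$ from Lemma~\ref{le:labels}, we search the set
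of darts whose tail is thin and lies in cell $i$ of $p$ and cell $j$ of $q$.
By Lemma~\ref{le:flag}, this set is determined by the two cells. We report
all resulting types and their reversals. It remains to show that only
$O(b\sqrt t)=O(b^{5/3})$ pairs of slots occur.

By symmetry, consider the darts for which the left side has weight at most
$t$, and represent each by the mark in the corner that precedes it. A region
of a first-portal map is a full subtree of the tree of its source, so the
slots of each map are disjoint intervals of its left tour. Thus the pairs of
slots form a grid with $O(b)$ rows and columns. Choose one mark for each
pair that occurs. By Lemma~\ref{le:dominate}, a chosen mark has at most $t$
chosen marks in both an earlier row and an earlier column.

Divide the grid into squares of side $\lceil\sqrt t\,\rceil$, and consider
one increasing diagonal of squares. Its last nonempty square has $O(t)$
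chosen marks, and all earlier squares together have at most $t$. There are
$O(b/\sqrt t)$ diagonals, which gives the bound.
}

\section{Fat Pairs}

We keep $A$, $B$, and the marks of $B$, but now the center moves along an
edge $pq$ of $B$. The function $g$ refers to this edge. We use last-portal
maps of $A$, for the hole of $A$ that contains $B$. The corresponding disk
$D$ contains $A$, and it contains neither marks nor portals of $B$.

Call an edge $e$ of $A$ {\em $p$-fat} if $p$ is fat for $e$. We need the
types of all edges that are both $p$-fat and $q$-fat. Let $\lo(e)$ and
$\hi(e)$ be the smaller and the larger value of $g$ at the ends of $e$.

\begin{lemma}
\label{le:border}
(a) The $p$-fat edges form a union of borders in the map of $p$. Each border
can be tested for being fat with $O(1)$ lookups.

(b) On a fat border, the minimum and the maximum of $\hi$ are attained at its
first and last edge, in some order.

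(c) For every $\lambda$, only $O(b^{2/3})$ fat borders contain both an edge
with $\hi\le\lambda$ and an edge with $\hi>\lambda$.

The same holds for $q$, with $-\lo$ in place of $\hi$.
\end{lemma}

\proof{
If a vertex $a$ of $A$ has label $x$, then $\pi(a,p)$ stays in $D$ up to $x$.
So the first portal of $B$ on $\pi(a,p)$ is that on $\pi(x,p)$, which has
been precomputed. By Lemma~\ref{le:flag}, the labels of the ends of $e$
determine whether $e$ is $p$-fat, and it is not if they are equal. This
proves (a).

A $p$-fat edge $e$ is not in $T_p$, as $C(e,p)$ would otherwise consist of
$e$ and its copy. So $C(e,p)$ divides the marks in the same way as the
fundamental cycle of $e$ in $T_p$. Fix a mark at $q$, and let $\In(e)$ be the
side of the fundamental cycle that does not contain this mark. It has weight
more than $t$. These sides correspond to rooted subtrees of the dual spanning
tree, so any two of them are nested or disjoint.

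By Lemma~\ref{le:g}(a), we have $g\le\hi(e)$ on the cycle of $e$, and every
vertex of larger value is joined to $q$ by a path of such vertices. Hence
$g\le\hi(e)$ on the closure of $\In(e)$, and
\begin{equation}
\label{eq:mono}
\In(e_1)\subseteq\In(e_2)\quad\mbox{implies}\quad\hi(e_1)\le\hi(e_2).
\end{equation}

Let $e_1$ and $e_2$ lie in one fat border. The sum modulo 2 of their
fundamental cycles is the cycle of Lemma~\ref{le:order}(b). Therefore the
symmetric difference of $\In(e_1)$ and $\In(e_2)$ is the side of this cycle
in $D$. It has no marks, so $\In(e_1)$ and $\In(e_2)$ intersect and are
nested. By Lemma~\ref{le:order}(b), the sides of a border are nested in the
order of its edges, up to reversal. Now (b) follows from~(\ref{eq:mono}).

For (c), choose in each border in question an edge $e$ with
$\hi(e)\le\lambda$. We claim that the sides $\In(e)$ are disjoint. Otherwise,
$\In(e_1)\subset\In(e_2)$ for two chosen edges. Let $e_3$ be an edge in the
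border of $e_1$ with $\hi(e_3)>\lambda$. By~(\ref{eq:mono}), the side
$\In(e_3)$ contains $\In(e_1)$, so it is nested with $\In(e_2)$.
By~(\ref{eq:mono}) again, it contains $\In(e_2)$. Thus $e_2$ lies in
$\In(e_3)\setminus\In(e_1)$. By Lemma~\ref{le:order}(b), it belongs to the
border of $e_1$, a contradiction. The total weight is $O(b^2)$, so there are
$O(b^2/t)=O(b^{2/3})$ chosen edges.
}

The remaining ingredient is that a single watershed meets few types.

\begin{lemma}
\label{le:level}
In time $\Ot(b)$ we can list a set of types that contains

(a) the types of all edges $e$ of $A$ with $\lo(e)<\tau<\hi(e)$, for a given
odd $\tau$; or

(b) the types of all $p$-fat edges $e$ with $\lo(e)=\hi(e)$.
\end{lemma}

\proof{
(a) Compute the map of $z=(p,q,\tau)$. The cell of a red portal $x$ is red,
and it is contained in cell $x$ of $p$. The cell of a blue portal $x'$ is
blue, and it is contained in cell $x'$ of $q$. For each of the $O(b)$
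adjacent pairs of this kind, we search the set $X(x,x')$ of darts from the
first cell of $z$ to the second, using the slots of $p$ and of $q$.

By Lemma~\ref{le:order}(b), both slots change monotonically along $X(x,x')$.
So the number of pairs of slots is at most the number of slots of $x$ that
are met, plus the number of slots of $x'$ that are met. By
Lemma~\ref{le:order}(a), the sets $X(x,x')$ for fixed $x$ lie in disjoint
intervals of $\prec_x$. Summed over $x'$, the first count is therefore at
most the number of slots of $x$ plus the number of these sets. The same holds
for fixed $x'$. In total, the searches report $O(b)$ pairs.

(b) By Lemma~\ref{le:g}(c), both ends of $e$ have the same merge vertex
$\mu$. If an end has different labels for $p$ and $q$, then these labels come
before $\mu$ on the two paths, so they are determined by $\mu$. This cannot
hold for both ends, because $e$ lies in a border of $p$. Thus one end has the
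same label $x$ in both maps. For each $x$, we search the darts whose tail lies
in both cells of $x$. Both families of slots are intervals of the same order
$\prec_x$, so again $O(b)$ pairs are reported in total.

In both parts we also report the reversed types.
}

\begin{theorem}
\label{th:fat}
Given an edge $pq$ of $B$, we can list a set of types that contains the types
of all edges of $A$ forming a fat pair with $pq$. With probability
$1-O(n^{-3})$, this takes time $\Ot(b^{5/3})$.
\end{theorem}

\proof{
Compute the maps of $p$ and $q$ and their fat borders. The {\em range} of a
fat border is the interval spanned by its values of $\hi$ if it belongs to
$p$, and by its values of $\lo$ if it belongs to $q$. Consider the ends of
the first and last edges of all fat borders. Their values of $g$ form a
multiset of $O(b)$ {\em critical values}. By Lemma~\ref{le:border}(b), they
determine all ranges.

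We sample $\Theta(b^{1/3}\log n)$ critical values and compute each in time
$O(b)$, by minimizing over the portals. The sampled values cut the line into
open {\em gaps}. With the stated probability, each gap contains $O(b^{2/3})$
critical values. For each sampled value $\lambda$, we apply
Lemma~\ref{le:level}(a) at the levels $\lambda-\varepsilon$ and
$\lambda+\varepsilon$. We also apply Lemma~\ref{le:level}(b). This takes time
$\Ot(b^{4/3})$.

The maps at these levels let us compare every critical value with every
sampled one. Indeed, a vertex with label $x$ for $p$ is red at a level if and
only if $x$ is red and the vertex lies in the cell of $x$ at that level. The
same holds for $q$ and blue. Thus we find, for each gap, the fat borders
whose range meets it. Such a range has an endpoint in the gap or spans the
gap. By the choice of the sample and Lemma~\ref{le:border}(c), there are
$O(b^{2/3})$ such borders. For each gap we report the types given by all
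combinations of such a border of $p$ with such a border of $q$, in all
orientations. These are $\Ot(b^{1/3}\cdot b^{4/3})$ types in total.

Now let $e$ be both $p$-fat and $q$-fat. If $\lo(e)=\hi(e)$, its type is
reported by Lemma~\ref{le:level}(b). If $\lo(e)<\hi(e)$ and
$[\lo(e),\hi(e)]$ contains a sampled value $\lambda$, then one of the levels
$\lambda\pm\varepsilon$ lies strictly between $\lo(e)$ and $\hi(e)$, and the
type is reported by Lemma~\ref{le:level}(a). Otherwise $\lo(e)$ and $\hi(e)$
lie in one gap, and the ranges of both borders of $e$ meet this gap.
}

\section{Mean Distance and Diameter}
\label{sec:main}

\begin{theorem}
\label{th:main}
The continuous mean distance and the continuous diameter of a connected
planar graph with $n$ edges of nonnegative lengths can be computed exactly in
time $\Ot(n^{2-1/157})$, with error probability $O(1/n)$.
\end{theorem}

\proof{
We need the sum of the integrals of $d$, and the largest of the maxima of
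$d$, over all pairs of edges. We group the pairs by the pieces that own them.

{\bf Pieces that are not distant.} As degrees are bounded, each piece meets
$O(b)$ pieces, including itself. A shortest path to a vertex of a piece stays
in the piece or passes one of its portals. So all vertex distances for one
pair of pieces are found in time $O(r^2b)$, and Lemma~\ref{le:cubic} handles
each pair of distinct edges in constant time. On a single edge $pq$ of length
$\ell$, the distance is $\min\{|x-y|,\ \ell+d(p,q)-|x-y|\}$, which is also
integrated and maximized in constant time. The total time is $O(nr^2)$.

{\bf Distant pieces.} For each unordered pair of distant pieces, call one of
them $A$ and the other $B$. For every edge owned by $A$, we apply
Theorem~\ref{th:thin} and remove duplicate types. For every edge owned by
$B$, we apply Theorem~\ref{th:fat}, remove duplicates, and use
Lemma~\ref{le:border}(a) to keep only the types of fat pairs.

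Give each edge a fixed direction. For a source edge $s$ and a listed type,
let $X$ be the set of edges of this type that are owned by the other piece.
In the case of Theorem~\ref{th:thin}, we keep only those that form a thin
pair with $s$. By Lemma~\ref{le:flag}, the set $X$ is determined by the four
cells of the type. Every thin pair is now counted exactly once from $A$, and
every fat pair exactly once from $B$.

For $f\in X$, the four distances of Lemma~\ref{le:cubic} have the form
$d_k=\omega_k+\delta_k(f)$. Here $\omega_k$ is the distance from an end of
$s$ to a portal of the type, and $\delta_k(f)$ is the distance from this
portal to an end of $f$. Under the names of the four cells, we store $X$
sorted by $\delta_1+\delta_4-\delta_2-\delta_3$. We also store the prefix
sums of all monomials of degree at most three in
$\ell(f),\delta_1,\dots,\delta_4$, and the prefix and suffix maxima of
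$\ell(f)+\delta_1+\delta_4$ and $\ell(f)+\delta_2+\delta_3$. One binary
search splits $X$ according to the sign of $\Delta$. Then
Lemma~\ref{le:cubic} gives the integral and the maximum over $s\times X$ in
constant time.

There are $O(n^2/r)$ combinations of an edge and a piece. Each takes time
$\Ot(b^{5/3})=\Ot(r^{5/6})$, for a total of $\Ot(n^2r^{-1/6})$. This also
covers the shortest path trees of Section~\ref{sec:prelim}.

{\bf Tables.} A table entry of a piece is indexed by at most four cells, or
by two cells and two intervals of ranks. It does not depend on the other
piece. By Lemma~\ref{le:few}, a piece has $O(r^{26})$ entries, and each is
computed from the stored cells in time $\Ot(r)$. This dominates the
computation of the cells and the preprocessing in Theorem~\ref{th:vor} and
Lemma~\ref{le:flag}. Over all pieces, it amounts to $\Ot(nr^{26})$.

With $r=\Theta(n^{6/157})$, both $n^2r^{-1/6}$ and $nr^{26}$ are
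$O(n^{2-1/157})$. The perturbation, the names of the cells, and the samples
fail with total probability $O(1/n)$. We stop the algorithm if it exceeds the
time bound.
}

\section{Conclusion}

We have shown that continuous demand does not force quadratic time for the
mean distance or the diameter of a planar network. The overlay of the
shortest path maps of two adjacent vertices can be large, but only a small
part of it is needed if each pair of edges is viewed from the appropriate
side.

\paragraph{Extensions and Open Problems.}
\quad

(1) The demand need not be uniform. If each edge has its own constant
density, we multiply the monomials of an edge by its density when filling the
tables, and multiply each result by the density of the source edge. The
running time does not change.

(2) Our exponent is far from the $5/3$ of~\cite{GKMSW} for demand at the
vertices. Most of the loss comes from storing a table entry for every
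quadruple of cells. Can the tables be replaced by data structures of
near-linear size? Can randomization be avoided?

(3) We do not obtain the cost of each individual edge, since some of its
pairs are charged to other edges. In particular, we leave open whether a
Fermat-Weber center for continuous demand on a planar network can be found in
subquadratic time.

\end{document}
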